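# Chaotic hypothesis: Onsager reciprocity and fluctuation–dissipation theorem in the thermodynamic limit, at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

*Abstract: We consider analytic, finite range lattice dynamics which, at zero forcing, preserve volume and are Anosov uniformly in the size of the system. The coupling is not assumed to be weak. We show that the SRB distribution is analytic in the forces, and clusters exponentially in space and time, in a range of forces independent of the size. For reversible models, Onsager reciprocity and the fluctuation–dissipation theorem follow with a remainder uniform in the size. They therefore hold when the thermodynamic limit is taken before the forces are sent to zero.*

## §1: *Introduction.*

The chaotic hypothesis of [GC] proposes to compute the macroscopic properties of a reversible many particle system as if its evolution were a transitive Anosov map. In [G1] Gallavotti deduced from it Onsager reciprocity and the fluctuation–dissipation theorem, subject to a conjecture on Anosov systems. An unconditional proof was given in [GR], using Ruelle's formula for the derivative of the SRB distribution, [R2]. Linear response is also known for the Lorentz gas, [CELS], for some partially hyperbolic maps, [D], and for Anosov flows, [BL].

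In all these results the number $N$ of degrees of freedom is fixed while the forces $E$ tend to $0$. The motivation of [G1], however, was to test the hypothesis on macroscopic systems, and there *the limits come in the opposite order*. A theorem at fixed $N$ does not exclude that the linear regime shrinks to nothing as $N\to\infty$, which is one form of van Kampen's objection, [vK]. The SRB distribution of an extended system is a Gibbs distribution in space and time, and it might undergo a phase transition. In lattices of piecewise expanding maps such transitions do occur, [GM].

For nonlinear Anosov lattices, the results uniform in $N$ that we know of assume *weak coupling*, so that the system is a small perturbation of independent copies of one map. Under this assumption, following [BS], one has uniqueness and mixing, [JP], linear response, [JL], a local fluctuation theorem, [G2], and analyticity, [BFG]. See [BK] for expanding maps. The paper [BFG] is the closest to the present one.

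Here weak coupling is replaced by the following.

*Uniform chaotic hypothesis: At zero forcing the evolution is a volume preserving Anosov map whose hyperbolicity constants do not depend on the size of the system.*

For analytic lattice maps of finite range, with inverse of finite range, we show that this hypothesis gives a convergent cluster expansion for the SRB distribution when $|E|<E_0$, with $E_0$ independent of $N$ (Theorem 1, §2). In the reversible case the currents then satisfy

$$\Big|\mu_E(J_a)-\sum_b L_{ab}E_b\Big|\le CN|E|^2,\qquad L_{ab}=\frac12\sum_{t\in\mathbb Z}\mu_0(J_b\cdot J_a\circ S^t)=L_{ba}\tag{1.1}$$

with $C$ independent of $N$. The currents per site have an analytic thermodynamic limit which obeys the same relations (Theorem 2, §6).

There is no uncoupled system to expand around, so we expand around the equilibrium dynamics with an artificial noise of size $r$. In §3 we show that this Markov chain erases local information in a time $L$ which is a power of $\log r^{-1}$, uniformly in $N$. In §4 we represent the *deterministic* forced system as a Gibbs perturbation of the chain, of size $O(r)$ per site. Since $rL^{d+1}\to0$, a cluster expansion on space–time cells of side $L$ converges (§5). No limit $r\to0$ is taken.

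Several ideas are borrowed.

- Splitting a perturbation into stable and unstable parts with bounded divergence comes from [R2].
- Shadowing of noisy trajectories is used in [Ki], and dissipation times at fixed dimension are studied in [FNW].
- Periodic orbit weights are written as space–time determinants in [LC].
- Tree expansions of analytic conjugacies appear in [BFG].
- Cluster expansions with long time steps and Hilbert space bounds appear in [Y].
- The rapid loss of memory of noisy cellular automata preserving a product measure is proved, by entropy methods, in [MT].

## §2: *Lattice models.*

Let $\Lambda=(\mathbb Z/n\mathbb Z)^d$, with $\nu$ angles at each site. The angles are labeled by $i\in\mathbb I=\Lambda\times\{1,\dots,\nu\}$, and $N=|\mathbb I|$. We write $|i-j|$ for the sup distance between the sites of $i$ and $j$, and $B^{+\ell}$ for the set of labels within distance $\ell$ of $B\subset\mathbb I$.

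Phase space is $\mathcal C=(\mathbb R/2\pi\mathbb Z)^{\mathbb I}$, with normalized volume $\mu_0$. The evolution $S_E:\mathcal C\to\mathcal C$ depends on finitely many forces $E=(E_a)$. We set $|E|=\max_a|E_a|$ and $S=S_0$. For constants $R,K\ge1$, with $R$ an integer, we assume:

**(H1)** $(S_Ex)_i$ depends only on the $x_j$ with $|i-j|\le R$. The functions $\partial_j(S_Ex)_i$ and $(S_Ex-Sx)_i$ extend holomorphically to $|\mathrm{Im}\,x|_\infty<1/K$, $|E|<1/K$, where they are bounded by $K$.

**(H2)** $S$ is a diffeomorphism preserving $\mu_0$. Its inverse also has range $R$, and has first derivatives bounded by $K$ on $\mathcal C$.

**(H3)** There are complementary $DS$-invariant projections $P^s,P^u$ such that, in the Euclidean operator norm,
$$\|DS^tP^s\|,\ \|DS^{-t}P^u\|\le Ke^{-t/K},\qquad t\ge0.$$

The model is *reversible* if $IS_EI=S_E^{-1}$ for real $E$, where $I$ is an involution acting on each site by the same signed permutation of the angles. In that case the second sentence of (H2) follows from (H1).

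Translation invariance is not assumed, so a force may act on only a part of the system. We call *homogeneous* a sequence of models given, for all large $n$, by one translation invariant local rule and satisfying (H1)–(H3) with fixed $R,K$.

*Example.* Let $\nu=2$, $x=(q,p)$, $I(q,p)=(p,q)$ and

$$S(q,p)=(f(q)-p,\ q),\qquad f(q)_y=Mq_y+\gamma\sum_{y'\sim y}\sin(q_{y'}-q_y),\tag{2.1}$$

where $M\ge3$ is an integer and the sum is over nearest neighbors. This is a nonlinearly coupled version of the cat lattice of [GO]. It preserves volume and $ISI=S^{-1}$.

If $\delta=M-2-4d|\gamma|>0$ then $|Df\,v|\ge(2+\delta)|v|$. The cone $|\delta p|\le|\delta q|$ is therefore mapped into $(1+\delta)|\delta p|\le|\delta q|$, and $|\delta q|$ grows by a factor at least $1+\delta$. Together with the time reversed statement this gives (H3). At $4d\gamma=M-2$, with $n$ even, the fixed point $0$ has a multiplier $1$. Thus *the whole interval of couplings $\gamma\ge0$, up to the loss of hyperbolicity, is covered*.

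Reversible dissipative forcings are given by $S_E=(Ih_E^{-1}I)\,S\,h_E$, where $h_E$ applies at each site an analytic family of diffeomorphisms of the two-torus with $h_0=\mathrm{id}$.

An *observable of radius $\ell$ at $i$* is a function $F$ of the $x_j$ with $|j-i|\le\ell$ that is holomorphic and bounded for $|\mathrm{Im}\,x|_\infty<1/K$. It may depend holomorphically on $E$. Its supremum, over this strip and over the polydisk of forces in use, is $\|F\|$.

From now on $c,C$ denote positive constants depending only on $d,\nu,R,K$, and $C_\ell$ may depend also on $\ell$.

**Theorem 1.** *Assume (H1)–(H3). There is $E_0=E_0(d,\nu,R,K)>0$ such that $S_E$ is a mixing Anosov diffeomorphism for every $n$ and every real $|E|<E_0$. Let $\mu_E$ be its SRB distribution, and let $F,F'$ be observables of radius $\ell$ at $i,i'$. Then:*

*(a) $\mu_E(F)$ extends holomorphically to $|E|<E_0$, where it is bounded by $C_\ell\|F\|$.*

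*(b) For real $|E|<E_0$ and $t\in\mathbb Z$,*
$$|\mu_E(F\cdot F'\circ S_E^t)-\mu_E(F)\mu_E(F')|\le C_\ell\|F\|\,\|F'\|\,e^{-c(|t|+|i-i'|)}.$$

*(c) In the homogeneous case $\mu_E(F)$ converges as $n\to\infty$, uniformly for complex $|E|<E_0$, with error at most $C_\ell\|F\|e^{-cn}$.*

Reversibility is not needed here. Taking for $S$ uncoupled cat maps, and for $E$ the coupling, one recovers the analyticity proved for that model in [BFG]. The proof occupies §3–§5. The published results that it uses are stated in Appendix A1.

## §3: *Loss of memory under a small noise.*

This section concerns only $S$. Space–time points are denoted $p=(i,t)$, and $|p-q|$ is the larger of the spatial and temporal distances. Along an orbit $x_t=S^tx$ define, on $\ell^2(\mathbb I\times\mathbb Z)$,

$$(\mathcal L^xv)_t=v_{t+1}-DS(x_t)v_t.\tag{3.1}$$

By (H3) the equation $\mathcal L^xv=w$ has the unique solution
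$$v_t=\sum_{s<t}DS^{t-s-1}P^sw_s-\sum_{s\ge t}DS^{t-s-1}P^uw_s,$$
where $w_s$ is regarded as a vector at $x_{s+1}$. Hence

$$c\le(\mathcal L^x)^*\mathcal L^x\le C,\qquad c\le\mathcal L^x(\mathcal L^x)^*\le C.\tag{3.2}$$

**Lemma 1.** *There are constants $c_0,C_1$ such that, for all $k\ge C$ and $j\in\mathbb I$, the coordinate vector field $\partial_j$ is a sum $V^++V^-$ of smooth fields with:*

*(i) $V^\pm_l=0$ for $|l-j|>C_1k$, and $\sum_l\sup|V_l^\pm|\le C$;*

*(ii) $|\mathrm{div}\,V^\pm|\le C$;*

*(iii) $|DS^{\pm k}V^\pm|_\infty\le e^{-c_0k}$.*

*Proof.* For a path $y=(y_t)_{|t|\le k}$ let $\mathcal M(y)$ be the rectangular matrix $(\mathcal Mv)_t=v_{t+1}-DS(y_t)v_t$, $-k\le t<k$. If $y$ is an orbit segment, $\mathcal{MM}^*$ is a principal submatrix of $\mathcal L^x(\mathcal L^x)^*$. It has finite range and spectrum in $[c,C]$, so the Neumann series shows that its inverse has entries bounded by $Ce^{-c|p-q|}$.

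Let $e$ be the unit vector at $o=(j,-1)$. Near the set of orbit segments define $v(y)=\mathcal M^*(\mathcal{MM}^*)^{-1}e$, so that $\mathcal Mv=e$. The entries of $\partial\mathcal M/\partial y_q$ are bounded and vanish away from $q$. Hence, on orbit segments,

$$|v_p|\le Ce^{-c|p-o|},\qquad|\partial v_p/\partial y_q|\le Ce^{-c|p-q|-c|q-o|}.\tag{3.3}$$

Evaluate $v$ on the orbit of $x$ and put $W^+(x)=v_0$, $W^-(x)=-DS(x_{-1})v_{-1}$. The equation $\mathcal Mv=e$ gives
$$W^++W^-=\partial_j,\qquad DS^{\pm k}W^\pm=\pm v_{\pm k}.$$

To compute the divergence, use on path space the coordinates $y_0$ and $\xi_t=y_{t+1}-Sy_t$. This change of variables preserves volume, because $S$ does. In the new coordinates the vector field $v$ has components $(v_0,\mathcal Mv)=(v_0,e)$, and the second one is constant. Computing the divergence of $v$ in both coordinate systems, at $\xi=0$, gives

$$\mathrm{div}\,W^+=\sum_p\partial v_p/\partial y_p.$$

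This is bounded by (3.3), and $\mathrm{div}\,W^-=-\mathrm{div}\,W^+$.

Define $V^\pm$ by deleting the components of $W^\pm$ with $|l-j|>C_1k$. For $|t|\le k$ the entries of $DS^t$, and their row sums, are at most $C^k$. By (3.3) the deletion changes $\mathrm{div}\,W^\pm$ and $DS^{\pm k}W^\pm$ by at most $C^ke^{-cC_1k}$, with $c,C$ independent of $C_1$. Take $C_1$ large. ∎

From now on $k$ is a large integer and $r=e^{-c_0k}$. The noise has density $\kappa(\xi)=r^{-1}(1-|\xi|/r)_+$. Its Fourier transform $\hat\kappa(\eta)=\big(\frac{\sin(r\eta/2)}{r\eta/2}\big)^2$ satisfies

$$0\le\hat\kappa\le1,\qquad1-\hat\kappa\ge c\min(1,r^2\eta^2),\qquad r|\eta|\hat\kappa\le C(1-\hat\kappa)^{1/2}.\tag{3.4}$$

We use the following operators on $L^2(\mu_0)$:

- $Q_B$, the convolution with $\kappa$ in each variable $x_i$, $i\in B$;
- $\Pi_B$, the average over these variables;
- the unitary $U\varphi=\varphi\circ S^{-1}$, with the notation $X(t)=U^{-t}XU^t$.

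The $Q_B$ and $\Pi_B$ are commuting positive contractions.

An operator is *supported in $B$* if it acts only on the tensor factor of the variables in $B$. In that case $X(t)$ is supported in $B^{+3R|t|}$. Indeed such operators are generated by multiplications and translations in the variables of $B$. For multiplications the claim is clear. A translation conjugated by $S^{\pm1}$ is, by (H1) and (H2), a volume preserving map which changes only the variables in $B^{+R}$, in a way that depends only on those in $B^{+3R}$.

For every positive contraction $X$ we have

$$\|(1-X)\varphi\|^2\le\langle\varphi,(1-X)\varphi\rangle\le\|\varphi\|^2-\|X\varphi\|^2.\tag{3.5}$$

**Lemma 2.** *Let $B=\{i\}^{+k^3}$ and $\mathcal E_t(\varphi)=\langle\varphi,(1-Q_B(t))\varphi\rangle^{1/2}$. Then*
$$\|(1-\Pi_i)\varphi\|\le k^C\big(\mathcal E_{-k}(\varphi)+\mathcal E_0(\varphi)+\mathcal E_k(\varphi)\big).$$

*Proof.* It suffices to consider trigonometric polynomials. We sort the frequencies $\eta\in\mathbb Z^{\mathbb I}$ with $\eta_i\ne0$. By (3.4), those with $\max_B|\eta_l|>1/r$ contribute a function of norm at most $C\mathcal E_0(\varphi)$.

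For any other $\eta$, start at $j=i$. As long as there is $l$ with $|l-j|\le C_1k$ and $|\eta_l|>2|\eta_j|$, move to such an $l$. There are at most $\log_2r^{-1}$ moves, so we stop at a label $j(\eta)$ within distance $Ck^2$ of $i$.

Let $\varphi^j$ be the part of $\varphi$ with $j(\eta)=j$. Dividing its Fourier coefficients by $\sqrt{-1}\,\eta_j$, we get $\varphi^j=\partial_j\psi$ with
$$\|\psi\|\le\|\varphi^j\|,\qquad\|\partial_l\psi\|\le2\|\varphi^j\|\quad\text{for }|l-j|\le C_1k.$$
By (i) and (ii) of Lemma 1, $\|\mathrm{div}(\psi V^\pm)\|\le C\|\varphi^j\|$.

Put $\varphi_\pm=Q_B(\pm k)\varphi$. An integration by parts gives

$$\|\varphi^j\|^2=\langle\varphi,\partial_j\psi\rangle=\sum_\pm\Big(\langle\varphi-\varphi_\pm,\mathrm{div}(\psi V^\pm)\rangle-\langle V^\pm\cdot\nabla\varphi_\pm,\psi\rangle\Big).$$

By (3.5), $\|\varphi-\varphi_\pm\|\le\mathcal E_{\pm k}(\varphi)$. Also $\varphi_\pm=(Q_BU^{\pm k}\varphi)\circ S^{\pm k}$. The vector $DS^{\pm k}V^\pm$ has components only in a fixed set of $Ck^d$ labels of $B$, and each is at most $r$. For $l\in B$, (3.4) gives $r\|\partial_lQ_BU^{\pm k}\varphi\|\le C\mathcal E_{\pm k}(\varphi)$. Therefore
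$$\|\varphi^j\|\le Ck^d\big(\mathcal E_{-k}(\varphi)+\mathcal E_k(\varphi)\big).$$
Sum over the $Ck^{2d}$ values of $j$. ∎

**Lemma 3.** *For every $B\subset\mathbb I$, of any size, $\Pi_B\varphi=0$ implies*
$$\|\varphi\|\le k^C\sum_{t=0,\pm k}\|(1-Q_{B^{+k^3}}(t))\varphi\|.$$

*Proof.* Let $B_i=\{i\}^{+k^3}$ and $M_i=Q_{B_i}(k)Q_{B_i}(0)Q_{B_i}(-k)$. For any $\psi$, apply (3.5) to the three factors in turn and use the triangle inequality. This bounds each seminorm $\mathcal E_t(\psi)$ of Lemma 2 by $3(\|\psi\|^2-\|M_i\psi\|^2)^{1/2}$. Hence
$$M_i^*M_i\le1-\beta(1-\Pi_i),\qquad\beta=k^{-C}.$$
Both sides are positive operators supported within distance $k^3+3Rk$ of $i$.

Split $B$ into $k^C$ classes so that, within each class, these supports are disjoint. For a class $B'$ let $M'=\prod_{i\in B'}M_i$. Taking tensor products,
$$M'^*M'\le\prod_{i\in B'}\big(1-\beta(1-\Pi_i)\big)\le1-\beta(1-\Pi_{B'}).$$
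Moreover $M'=Q_{B''}(k)Q_{B''}(0)Q_{B''}(-k)$ with $B''\subset B^{+k^3}$. Thus
$$\beta\|(1-\Pi_{B'})\varphi\|^2\le2\|\varphi\|\,\|\varphi-M'\varphi\|\le2\|\varphi\|\sum_{t=0,\pm k}\|(1-Q_{B^{+k^3}}(t))\varphi\|.$$
Sum over the classes, use $1-\Pi_B\le\sum_{B'}(1-\Pi_{B'})$, and divide by $\|\varphi\|$. ∎

**Lemma 4.** *There is an integer constant $C_2$ such that the following holds with $L=k^{C_2}$. For $b\subset\mathbb I$ let $b_t=b^{+(8RL-3Rt)}$ and*
$$\mathcal D_b=Q_{b_L}(L)\cdots Q_{b_2}(2)Q_{b_1}(1).$$
*Then $\mathcal D_b$ is supported in $b^{+8RL}$, and $\|\mathcal D_b(1-\Pi_b)\|\le e^{-k}$.*

*Proof.* The statement on the support is immediate. Let $\Pi_b\varphi_0=0$, $\varphi_t=Q_{b_t}(t)\varphi_{t-1}$ and $B_t=b^{+3Rt}$.

The projection $\Pi_{B_{t-1}}(-1)$ is supported in $B_t$ and fixes the constants. Hence $\Pi_{B_t}(t)\Pi_{B_{t-1}}(t-1)=\Pi_{B_t}(t)$. Since $\Pi_{B_t}$ commutes with $Q_{b_t}$, induction gives $\Pi_{B_t}(t)\varphi_t=0$.

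Let $k<t\le L-k$ and $\delta^2=\|\varphi_{t-k-1}\|^2-\|\varphi_{t+k}\|^2$. By (3.5), $\|\varphi_s-\varphi_{s-1}\|\le\delta$ for $|s-t|\le k$. For these $s$ it follows that $\|(1-Q_{b_s}(s))\varphi_t\|\le(k+2)\delta$.

If $C_2\ge3$ then $B_t^{+k^3}\subset b_s$, and Lemma 3 applied to $U^t\varphi_t$ gives $\|\varphi_{t+k}\|\le\|\varphi_t\|\le k^C\delta$. So every $2k+1$ steps divide the squared norm by at least $1+k^{-2C}$. Take $C_2$ large. ∎

## §4: *The SRB distribution as a perturbed Markov chain.*

(1) *Hyperbolicity of $S_E$.* By (H3) there is a constant integer $m$ with $Ke^{-m/K}<1$ and $|DS^mw|^2+|DS^{-m}w|^2\ge4|w|^2$ for all $w$. The quadratic form
$$\Theta_x(v)=\sum_{t=0}^{m-1}\big(|DS^{t+m}v|^2-|DS^tv|^2\big)$$
is positive on the unstable space and negative on the stable one, so it is nondegenerate. It satisfies
$$\Theta_{Sx}(DSv)-\Theta_x(v)=|DS^{2m}v|^2-2|DS^mv|^2+|v|^2\ge\tfrac12|v|^2.$$

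By finite range, $\|\Theta_x-\Theta_y\|\le C|x-y|_\infty$ and $\|DS_E-DS\|+|S_Ex-Sx|_\infty\le C|E|$. For real $|E|\le c$ the map $S_E$ is therefore a local diffeomorphism homotopic to $S$, hence a diffeomorphism, and it strictly increases $\Theta$. By (A1) it is Anosov and mixing.

(2) *The generating function.* A *source* is a family $(F_p)$, $p=(i,t)$, of observables of radius $\ell$ at $i$, periodic in $t$ with some period $\tau$. For real $E$ and a real source let

$$P=\lim_{T\to\infty}\frac\tau T\log Z_T^{\rm per},\qquad Z_T^{\rm per}=\sum_{S_E^Tx=x}\frac{\exp\sum_{t=0}^{T-1}\sum_iF_{i,t}(S_E^tx)}{|\det(1-DS_E^T(x))|}.\tag{4.1}$$

Here and below $T$ is a multiple of $\tau$. By (A2), applied to $S_E^\tau$, the limit exists, and its derivatives at zero source give the SRB averages and correlations.

(3) *Shadowing.* Let $z=(z_t)_{t\in\mathbb Z}$ be a path with small jumps $\xi_t=z_{t+1}-Sz_t$. The jumps of $z+u$ with respect to $S_E$ are

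$$\Phi(u)_t=\xi_t+u_{t+1}-\big(S_E(z_t+u_t)-Sz_t\big).$$

We first construct a local approximate inverse of $D\Phi$. Along an orbit $x$, with $\mathcal L=\mathcal L^x$ and $\lambda$ a small constant, let
$$G^x=\lambda\sum_{l<m_0}(1-\lambda\mathcal L^*\mathcal L)^l\mathcal L^*.$$
By (3.2) the operator $1-G^x\mathcal L^x=(1-\lambda\mathcal L^*\mathcal L)^{m_0}$ has entries at most $e^{-cm_0}$ and range at most $2Rm_0$. Fix $m_0$ so that

$$\sum_q\sup_x|(1-G^x\mathcal L^x)_{pq}|\le1/8\quad\text{for all }p.\tag{4.2}$$

The row $p=(i,t)$ of $G^x$ involves only points within a constant distance $R_0$ of $p$. Define $G_{pq}(z)=G^x_{pq}$, where $x$ is the orbit of $S$ that passes through $z_{t-R_0}$ at time $t-R_0$. Put
$$\Psi(u)=u-G(z)\Phi(u).$$

Substitute $z_{s+1}=Sz_s+\xi_s$ for $s\ge t-R_0$. Then $\Psi_p$ becomes a function of $z_{t-R_0},\xi,u,E$, involving only variables within a constant distance $R_1$ of $p$. For each real $z_{t-R_0}$ it is holomorphic and bounded in $(\xi,u,E)$ on a fixed polydisk. It vanishes at the origin, where $\partial\Psi_p/\partial u_q=(1-G^x\mathcal L^x)_{pq}$. Hence $D\Psi$ has $\ell^\infty$ operator norm at most $1/2$ when $|\xi|_\infty,|u|_\infty,|E|\le c_1$, for some constant $c_1$.

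If $z$ is $T$-periodic, then $G\,D\Phi=1-D\Psi$ is invertible on the finite dimensional space of $T$-periodic sequences, and so are $G$ and $D\Phi$. The contraction principle for $u\mapsto\Psi(u)+G\xi'$ gives:

($*$) *If $z,\xi'$ are $T$-periodic and $|\xi|_\infty,|\xi'|_\infty,|E|\le\delta\le c$, then $\Phi(u)=\xi'$ has exactly one $T$-periodic solution with $|u|_\infty\le c_1$. It satisfies $|u|_\infty\le C\delta$.*

From now on $|E|<r$, and $u(z)$ is the small fixed point of $\Psi$. Fix $T$-periodic jumps $\xi$ with $|\xi|_\infty\le r$. Then $z\mapsto z+u(z)$ is a bijection from the $T$-periodic paths with jumps $\xi$ to the $T$-periodic orbits of $S_E$.

It is injective because two paths with the same image are $Cr$-close, hence equal by ($*$) with $E=0$. To see that it is onto, note that an orbit $x$ of $S_E$ has jumps at most $Cr$ with respect to $S$. By ($*$) with $E=0$, there is a nearby path $z$ with jumps $\xi$, and uniqueness gives $z+u(z)=x$.

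Let $\mathcal B_1=D\Psi(u(z))$, and let $\mathcal B_0$ be $D\Psi(0)$ computed with $E=0$. The Jacobian matrix of $z\mapsto\xi$ is $G^{-1}(1-\mathcal B_0)$. By block elimination, the denominator in (4.1) is $|\det D\Phi(u(z))|=|\det G^{-1}(1-\mathcal B_1)|$. Average (4.1) over independent jumps with density $\kappa$, and change variables from $\xi$ to $z$. This gives the identity

$$Z_T^{\rm per}=\int\prod_{t=0}^{T-1}\Big(dz_t\prod_i\kappa(\xi_{i,t})\Big)\,\frac{\det(1-\mathcal B_0)}{\det(1-\mathcal B_1)}\,\exp\sum_{t=0}^{T-1}\sum_iF_{i,t}(z_t+u_t).\tag{4.3}$$

The integral is over $T$-periodic paths, and the determinants are taken on $T$-periodic sequences.

(4) *Expansion of the weight.* In §5 we shall need the weight in (4.3) to be built from products of functions of a single time. A *monomial rooted at $p$* is a finite product

$$h=\prod_ta_t(z_t)\prod_q\xi_q^{\alpha_q}\tag{4.4}$$

together with a finite set $\Gamma(h)\ni p$ of space–time points, its *skeleton*. We require that $\Gamma(h)$ be connected by steps of length at most $R_1$, and that all variables of $h$ lie within distance $R_1$ of it. The $a_t$ are bounded and may depend holomorphically on $E$. The *size* of $h$ is $|h|=r^{\sum\alpha_q}\prod_t\sup|a_t|$.

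Formal series $\sum c_hh$ with the norm
$$\Big\|\sum c_hh\Big\|_p=\sum|c_h|\,|h|\,2^{|\Gamma(h)|-1}$$
form a Banach algebra, in which the skeleton of a product is the union of the skeletons. Moving the root to a point within distance $R_1$, by adding that point to the skeleton, at most doubles the norm.

Expand $\Psi_p$ in powers $\xi^\alpha u^\beta$. The coefficients are functions of the single time $t-R_0$, and are bounded by $C^{1+|\alpha|+|\beta|}$. Since $|E|<r$, the constant term is $O(r)$, and the coefficient of $u_q$ is $(1-G^x\mathcal L^x)_{pq}+O(r)$. By (4.2), for a large constant $C_3$ and small $r$, $\Psi$ maps the ball $\sup_q\|u_q\|_q\le C_3r$ into itself, with Lipschitz constant $\frac14+O(r)$. Therefore $u_p(z)$ is such a series, of norm at most $C_3r$.

In the same way each entry of $\mathcal B_0$ and of $\mathcal B_1$ is the monomial $(1-G^x\mathcal L^x)_{pq}$ plus a series of norm $O(r)$. In a matrix product each change of root costs a factor $2$, so (4.2) gives $\|(\mathcal B_1^l-\mathcal B_0^l)_{pp}\|_p\le Crl\,2^{-l}$.

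Finally expand $F_p(z_t+u_t)$ in powers of $u_t$, including in the skeleton the ball of radius $\ell$ about $i$ at time $t$. Cauchy's estimate bounds its norm by $C'_\ell\|F_p\|$. Call the source *admissible* if $\|F_p\|<\varepsilon_\ell:=r/C'_\ell$ for all $p$. For admissible sources

$$H_p=F_p(z_t+u_t)+\sum_{l\ge1}\frac1l(\mathcal B_1^l-\mathcal B_0^l)_{pp}\qquad\text{satisfies}\qquad\|H_p\|_p\le Cr.\tag{4.5}$$

The constant does not depend on $k$ or $\ell$. The construction is local: the monomials with a given skeleton are determined by the evolution rule and the source within a constant distance of that skeleton.

(5) *Removal of periodicity.* Let $\mathbb E$ refer to the Markov chain $z_{t+1}=Sz_t+\xi_t$, where $z_0$ has distribution $\mu_0$ and the $\xi_{i,t}$ are independent with density $\kappa$. Let $H^T$ be the sum of those monomials, from all the $H_p$, whose skeleton has its $R_1$-neighborhood in the time interval $[0,T-1)$. Put $Z_T=\mathbb E\,e^{H^T}$.

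**Proposition 1.** *For real $|E|<r$ and a real admissible source, $P=\lim_{T\to\infty}\frac\tau T\log Z_T$.*

*Proof.* In this proof constants may depend on everything except $T$. The logarithm of the ratio of determinants in (4.3) is $\sum_ll^{-1}\mathrm{tr}(\mathcal B_1^l-\mathcal B_0^l)$. The periodic trace differs from the sum of the diagonal entries over one period only when $l\ge T/R_1$, and these terms contribute $O(T2^{-T/R_1})$. By (4.5), the monomials rooted in $[0,T)$ and omitted from $H^T$ have total size $O(1)$. So the weight in (4.3) is $\exp(H^T+O(1))$.

Bounding the density of the last jump gives $Z_T^{\rm per}\le\mathrm{const}\cdot Z_T$. Since $S$ is topologically mixing, the transition density of the chain in any sufficiently large number of steps is continuous and strictly positive. Hence $Z_{T+T_1}^{\rm per}\ge\mathrm{const}\cdot Z_T$ for a fixed large multiple $T_1$ of $\tau$. ∎

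## §5: *The cluster expansion. Proof of Theorem 1.*

Divide each coordinate circle of $\Lambda$ into intervals of length between $L$ and $2L$, leaving it undivided if $n<2L$. This divides $\mathbb I$ into blocks $b$. A *cell* is a set $(b,l)=b\times[lL,(l+1)L)$ with $0\le l<T/L$.

Two cells are *adjacent* if $|l-l'|\le2$ and $\mathrm{dist}(b,b')\le20RL$. Each cell is adjacent to at most $\Delta=\Delta(d,R)$ cells, itself included. Connectedness of sets of cells refers to this adjacency.

**Proposition 2.** *There is $k=k(d,\nu,R,K)$ such that, for complex $|E|<r$ and complex admissible sources,*

$$\log Z_T=\sum_{Y\ \rm connected}\omega(Y),\qquad\sum_{Y\ni\gamma}|\omega(Y)|\,e^{|Y|}\le1\quad\text{for every cell }\gamma.\tag{5.1}$$

*Each $\omega(Y)$ is holomorphic in $E$ and in the source. It is determined by the evolution rule and the source within distance $CL$ of $Y$, and it depends on $F_p$ only if $p$ lies in a cell of $Y$.*

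*Proof.* (1) *Expansion.* Write $H^T=\sum h$, absorbing the coefficients into the monomials. Let $X(h)$ be the set of cells adjacent to some cell that meets the $R_1$-neighborhood of $\Gamma(h)$. It is connected. Walk around a spanning tree of $\Gamma(h)$ and group the steps $L$ at a time. Each group accounts for at most $C$ cells, so

$$|X(h)|\le C(1+|\Gamma(h)|/L).\tag{5.2}$$

For a finite family $\mathfrak h$ of these monomials let $X(\mathfrak h)=\bigcup_{h\in\mathfrak h}X(h)$ and $g_{\mathfrak h}=\prod_{h\in\mathfrak h}(e^h-1)$. Then $Z_T=\sum_{\mathfrak h}\mathbb E\,g_{\mathfrak h}$.

To *resample* the cell $(b,l)$ means to replace the coordinates of $z_{lL}$ in $b$ by fresh independent uniform variables, and then to continue the chain with the same noise variables $\xi$. Let $\mathbb E^X$ refer to the chain in which all cells *outside* $X$ are resampled. By inclusion and exclusion,

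$$\mathbb E\,g_{\mathfrak h}=\sum_{A\cap X(\mathfrak h)=\emptyset}W(\mathfrak h,A),\qquad W(\mathfrak h,A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\,\mathbb E^{X(\mathfrak h)\cup A'}g_{\mathfrak h}.\tag{5.3}$$

(2) *Factorization.* Let $X$ be a connected component of $X(\mathfrak h)\cup A$. A variable $z_{i,t}$ in a cell $(b,l)\in X$ is a function of $z_{lL}$ on $b^{+RL}$ and of the noise in $b^{+RL}\times[lL,t)$. Each of these coordinates of $z_{lL}$ is either fresh (or initial), or belongs to an adjacent cell which is not resampled. In the second case that cell lies in $X$, and we repeat the argument one period earlier.

Thus the factors of $g_{\mathfrak h}$ belonging to $X$ depend only on $A'\cap X$ and on the independent variables located in
$$\bigcup_{(b,l)\in X}b^{+RL}\times[(l-1)L,(l+1)L).$$
These regions are disjoint for different components, so $W$ factorizes. Hence

$$Z_T=\sum_{\{X_1,\dots,X_s\}}\prod_jw(X_j),\qquad w(X)=\sum_{\mathfrak h:\,X(\mathfrak h)\subset X}W(\mathfrak h,X\setminus X(\mathfrak h)),$$

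where the $X_j$ are connected and pairwise nonadjacent.

(3) *The gain from the cells of $A$.* We claim that

$$|W(\mathfrak h,A)|\le(2e^{-k/\Delta})^{|A|}\prod_{h\in\mathfrak h}(e^{|h|}-1).\tag{5.4}$$

Expanding the exponentials, it is enough to treat, in place of $g_{\mathfrak h}$, one product $\prod a_t(z_t)\prod(\xi_q/r)^{\alpha_q}$ with $|a_t|\le1$. Choose pairwise nonadjacent cells $A_0\subset A$ with $|A_0|\ge|A|/\Delta$. Fix $A'\setminus A_0$, which can be done in at most $2^{|A|}$ ways. The remaining alternating sum in (5.3) equals, up to sign, $\langle1,\cdots\mathcal T_1\mathcal T_0\,1\rangle$, where

$$\mathcal T_l=\mathcal K_{(l+1)L-1}\cdots\mathcal K_{lL}\prod_{b:\,(b,l)\in A_0}(1-\Pi_b)\prod_{b:\,(b,l)\notin A_0\ \rm resampled}\Pi_b,\qquad\mathcal K_t=\tilde Q_t\,U\,a_t.$$

Here $\tilde Q_t$ is the product over $j$ of the convolutions in $x_j$ with $\kappa(\xi)(\xi/r)^{\alpha_{j,t}}$. All the factors are contractions of $L^2(\mu_0)$.

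Moving the $U$'s to the left, the product of the $\mathcal K_t$ becomes $U^L$ times the ordered product of the operators $\tilde Q_{lL+s-1}(s)\,a_{lL+s-1}(s-1)$, $s=1,\dots,L$.

Let $(b,l)\in A_0$. Since $(b,l)\notin X(\mathfrak h)$, during this period no variable of the monomial lies within distance $20RL$ of $b$. Therefore all the factors $Q_j(s)$, $j\in b_s$, of $\mathcal D_b$ are present. Consider any other factor which acts before $Q_j(s)$, at a time $s'\le s$. Before conjugation it is supported outside $b_{s'}$, hence at distance more than $3R(s-s')$ from $j$. So it commutes with $Q_j(s)$.

We may therefore move all of $\mathcal D_b$ to the right, next to $1-\Pi_b$. For different cells of $A_0$ in the same period the operators $\mathcal D_b(1-\Pi_b)$ have disjoint supports. By Lemma 4 each contributes a factor $e^{-k}$ to the bound on $\|\mathcal T_l\|$. This proves (5.4).

(4) *Convergence.* Fix a small $\theta>0$. If $|\Gamma(h)|=s$ and $\gamma\in X(h)$, the root of $h$ can take at most $C(L+s)^{d+1}$ positions. By (4.5) and (5.2), for $k$ large,

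$$\sum_{h:\,\gamma\in X(h)}(e^{|h|}-1)\theta^{-|X(h)|}\le Cr\sum_{s\ge1}(L+s)^{d+1}2^{-s}\theta^{-C(1+s/L)}\le C(\theta)\,rL^{d+1}.$$

Since $r=e^{-c_0k}$ and $L=k^{C_2}$, we can choose $k$ so that this is at most $1$ and also $2e^{-k/\Delta}\le\theta$. In $w(X)$ we have $|X|\le|A|+\sum_{h\in\mathfrak h}|X(h)|$. So (5.4) gives

$$|w(X)|\le\theta^{|X|}\exp\sum_{X(h)\subset X}(e^{|h|}-1)\theta^{-|X(h)|}\le(e\theta)^{|X|}.$$

At most $\Delta^{2s}$ connected sets of $s$ cells contain a given cell. Hence (A4) applies if $\theta$ is small in terms of $\Delta$. Grouping the clusters according to their union gives (5.1). Holomorphy and locality are inherited from the weights $w(X)$. ∎

*Proof of Theorem 1.* Fix $k$ as above. Then $r$ and $L$ are constants, and we take $E_0=r$.

By (5.1), $\frac\tau T\log Z_T$ is bounded uniformly in $T$. By Proposition 1 and Vitali's theorem it converges, with its derivatives, to a holomorphic extension of $P$. This holds along any finite dimensional family of admissible sources that are complex combinations of real ones.

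Take a source with $\|F_p\|\le\varepsilon_\ell/2$, and let $\|F\|,\|F'\|\le1$. Denote by $\langle F\rangle_p$ the derivative of $P$ when $\zeta F$ is added to the source at all the points $p+l\tau$, $l\in\mathbb Z$, the shift being in time. Denote by $\langle F;F'\rangle_{p,p'}$ the corresponding mixed second derivative.

Proposition 2 does not use the periodicity of the source. In $Z_T$ we may therefore give each point its own parameter $\zeta$, with $|\zeta|<\varepsilon_\ell/4$. A derivative in one parameter involves only the sets $Y$ containing the corresponding point. A mixed derivative involves only those containing both points, and then $|Y|$ is at least $c$ times their distance. Cauchy's estimate and (5.1) give, as $T\to\infty$,

$$|\langle F\rangle_p|\le C_\ell,\qquad|\langle F;F'\rangle_{p,p'}|\le C_\ell\sum_{l\in\mathbb Z}e^{-c|p-p'-l\tau|}.\tag{5.5}$$

Suppose next that $\tau=1$ and that two systems have the same rule and the same source within distance $m$ of $i$. Choose their blocks to agree in that region, up to a boundary layer of width $CL$. The terms $\omega(Y)$ containing a point $(i,t)$ then agree unless $|Y|\ge cm-C$. Hence

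$$|\langle F\rangle_p^{(1)}-\langle F\rangle_p^{(2)}|\le C_\ell e^{-cm}.\tag{5.6}$$

At zero source $\langle F\rangle_p=\mu_E(F)$, by (A2). So (5.5) gives (a), and (5.6) gives (c). Also by (A2), for $p=(i,0)$ and $p'=(i',t)$ the second derivative is the sum over $l$ of the covariances of $F$ and $F'\circ S_E^{t+l\tau}$. Let $\tau\to\infty$ at fixed $N$. Only the term $l=0$ survives on either side of (5.5), and (b) follows. ∎

## §6: *Applications to the models. Onsager reciprocity and fluctuation–dissipation theorem.*

Let the model be reversible. As in [G1], the entropy production is the phase space contraction $\sigma_E=-\log|\det DS_E|$. We define the currents by

$$J_a(E,x)=\int_0^1(\partial_{E_a}\sigma)_{sE}(x)\,ds,\qquad\text{so that}\qquad\sigma_E=\sum_aE_aJ_a.\tag{6.1}$$

When $\sigma_E$ is linear in $E$ this is the definition $J_a=\partial_{E_a}\sigma$ of [G1].

Reversibility gives $DS_E(x)^{-1}=I\,DS_E(IS_Ex)\,I$, a matrix of finite range with local entries. Therefore
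$$\partial_{E_a}\sigma=-\sum_i\big[(\partial_{E_a}DS_E)(DS_E)^{-1}\big]_{ii}$$
is a sum of local terms. After enlarging $K$, which preserves (H1)–(H3), we obtain $J_a=\sum_iJ_{a,i}$, where the $J_{a,i}$ are observables of bounded radius and norm. At most $N_a$ of them are nonzero, where $N_a\le N$ is the number of components of $S_E$ that depend on $E_a$. Likewise $\sigma_E=\sum_i\sigma_i$, with $\sigma_i=\sum_aE_aJ_{a,i}$ bounded by $C|E|$.

In averages with respect to $\mu_0$ the currents are evaluated at $E=0$.

**Theorem 2.** *For reversible models satisfying (H1)–(H3) there are $E_0,C$, depending only on $d,\nu,R,K$, with the following properties.*

*(a) For every $n$ and $|E|<E_0$,*
$$\Big|\mu_E(J_a)-\sum_bL_{ab}E_b\Big|\le CN_a|E|^2,\qquad L_{ab}=\frac12\sum_{t\in\mathbb Z}\mu_0(J_b\cdot J_a\circ S^t).$$
*The matrix $L_{ab}$ is symmetric and nonnegative.*

*(b) In the homogeneous case $j_a(E)=\lim_{n\to\infty}|\Lambda|^{-1}\mu_E(J_a)$ exists and is holomorphic for $|E|<E_0$. If $J_{a,y}$ is the sum of the $J_{a,i}$ at the site $y$, then*

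$$\partial_{E_b}j_a(0)=\frac12\sum_{t\in\mathbb Z}\sum_{y\in\mathbb Z^d}\mu_0(J_{b,0}\cdot J_{a,y}\circ S^t)=\partial_{E_a}j_b(0).\tag{6.2}$$

*The averages refer to the infinite lattice, and they decay exponentially in $|t|+|y|$.*

*(c) In the homogeneous case the limit*
$$e(E,\alpha)=\lim_{n\to\infty}\lim_{T\to\infty}\frac1{|\Lambda|T}\log\mu_E\Big(e^{-\alpha\sum_{t=0}^{T-1}\sigma_E\circ S_E^t}\Big)$$
*exists for real $|E|<E_0$, $|\alpha-\frac12|<2$, and extends holomorphically to this polydisk. It satisfies $e(E,\alpha)=e(E,1-\alpha)$.*

*Proof.* (a) We first compute the derivative at fixed $N$, as in [GR]. The vector field $X=(\partial_{E_b}S_E)|_{E=0}\circ S^{-1}$ has $\mathrm{div}\,X=-J_b\circ S^{-1}$. By (A3) and an integration by parts, for $F$ independent of $E$,
$$\partial_{E_b}\mu_E(F)|_{E=0}=\sum_{t\ge1}\mu_0(J_b\cdot F\circ S^t).$$

Differentiating the identity $\mu_0(e^{-\sigma_E})=1$ gives $\mu_0(J_a)=0$ and $\mu_0(\partial_{E_a}\partial_{E_b}\sigma)=\mu_0(J_aJ_b)$ at $E=0$. Write $C_{ab}(t)=\mu_0(J_b\cdot J_a\circ S^t)$. Then (6.1) yields
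$$\partial_{E_b}\mu_E(J_a)|_{E=0}=\tfrac12C_{ab}(0)+\sum_{t\ge1}C_{ab}(t).$$

Taking Jacobians in $S_EIS_E=I$ gives $\sigma_E\circ IS_E=-\sigma_E$. Hence $J_a\circ IS=-J_a$ at $E=0$. The involution $IS$ preserves $\mu_0$ and conjugates $S$ to $S^{-1}$, so $C_{ab}(t)=C_{ab}(-t)=C_{ba}(t)$. The derivative is therefore $L_{ab}$. This is one half of an asymptotic covariance matrix, so it is symmetric and nonnegative.

By Theorem 1(a), $\mu_E(J_a)$ is holomorphic and bounded by $CN_a$ for $|E|<E_0$. Cauchy's estimate and the Schwarz lemma, along each complex line through $0$, bound the remainder by $CN_a|E|^2$.

(b) By translation invariance $|\Lambda|^{-1}\mu_E(J_a)=\mu_E(J_{a,0})$, and in particular $\mu_0(J_{a,0})=0$. By Theorem 1(c) this function converges uniformly on the polydisk, so its derivatives converge too. By Theorem 1(b) the space–time sum for $|\Lambda|^{-1}L_{ab}$ converges exponentially, uniformly in $n$. Each of its terms equals the infinite lattice value when $n$ is large. This gives (6.2).

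(c) By (A2) the inner limit is $P/|\Lambda|$ for the source $F_{i,t}=-\alpha\sigma_i$. After decreasing $E_0$, this source has norm at most $\varepsilon_\ell/2$. By translation invariance, $\partial_\alpha P/|\Lambda|$ is minus the sum of the $\langle\sigma_i\rangle$ at one site. It converges uniformly by (5.6), and $P=0$ at $\alpha=0$. This proves existence and holomorphy.

The symmetry is that of [GC], and it holds already for (4.1). Indeed $x\mapsto Ix$ permutes the periodic points, changes the sign of $\Sigma=\sum_t\sigma_E(S_E^tx)$, and multiplies $|\det(1-DS_E^T)|$ by $e^{\Sigma}$. ∎

## §7: *Remarks.*

(1) If the current is defined as $\partial_{E_a}\sigma$ also when $\sigma$ is nonlinear in $E$, the symmetric term $\frac12C_{ab}(0)$ is added to $L_{ab}$. Reciprocity and the uniform estimates are unchanged.

(2) No mixing or uniqueness property of the large system was assumed. The role usually played by weak coupling is taken by the invariance of the product measure $\mu_0$ at zero forcing. This invariance gives the divergence identity in Lemma 1, and it makes all the operators in §3 and §5 contractions.

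(3) The theorems concern lattice maps in discrete time. We do not prove that the particle models of [G1] satisfy the chaotic hypothesis. Systems with local conservation laws are excluded by (H3). Analyticity is used in §4 to obtain decay in the size of the skeleton, and the argument does not cover maps that are merely smooth. The radius $E_0$ that we obtain is very small, and we have not tried to optimize it.

## Appendix A1: *Results quoted in the proofs.*

**(A1)** A diffeomorphism $S$ of a compact manifold is Anosov if there is a continuous nondegenerate quadratic form $\Theta$ with $\Theta(DSv)>\Theta(v)$ for all $v\ne0$, [Le]. An Anosov diffeomorphism of a torus is conjugate to a hyperbolic automorphism, and so it is topologically mixing, [M].

**(A2)** ([Bo], [R1].) Let $S$ be a smooth mixing Anosov diffeomorphism, with SRB distribution $\mu$ and unstable Jacobian $J^u$. Let $F$ be smooth and real, and put $F_T=\sum_{t=0}^{T-1}F\circ S^t$. The pressure $P(F)$ of $F-\log J^u$ satisfies
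$$P(F)=\lim_{T\to\infty}\frac1T\log\sum_{S^Tx=x}\frac{e^{F_T(x)}}{|\det(1-DS^T(x))|}=\lim_{T\to\infty}\frac1T\log\mu(e^{F_T}).$$
The determinant is the unstable Jacobian of $S^T$ times a factor tending uniformly to $1$. The function $P$ is analytic and $P(0)=0$. Its first derivative at $0$ in the direction $F$ is $\mu(F)$. Its second derivative in the directions $F,F'$ is the absolutely convergent sum over $t\in\mathbb Z$ of the covariances of $F$ and $F'\circ S^t$.

**(A3)** ([R2].) For a smooth family $S_s$ of mixing Anosov diffeomorphisms and a smooth $F$,
$$\partial_s\mu_s(F)=\sum_{t\ge0}\mu_s\big(X\cdot\nabla(F\circ S_s^t)\big),\qquad X=(\partial_sS_s)\circ S_s^{-1}.$$

**(A4)** ([KP].) Consider a finite gas of polymers with complex weights $w$. Suppose that, for every polymer $X$, the sum of $|w(X')|e^{2|X'|}$ over the $X'$ incompatible with $X$ is at most $|X|$. Then the partition function does not vanish, and its logarithm is a sum of terms $\phi(\mathcal X)$ over clusters $\mathcal X$. Each $\phi(\mathcal X)$ is a holomorphic function of the weights of the polymers in $\mathcal X$. The sum of $|\phi(\mathcal X)|\exp\sum_{X'\in\mathcal X}|X'|$ over the clusters incompatible with $X$ is at most $|X|$.
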